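\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ker}{Ker}

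\title{Lefschetz Defect of Gorenstein Fano Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a splitting theorem for Fano varieties with Gorenstein canonical singularities. If such a variety has an effective \(\Q\)-Cartier divisor of Lefschetz defect at least \(5\), then it is the product of a del Pezzo surface with another Fano variety. The number \(5\) is optimal. It follows that the Lefschetz defect is always at most \(8\), and that a \(\Q\)-factorial Gorenstein canonical Fano threefold has Picard number at most \(10\).
\end{abstract}

\maketitle

\section{Introduction}

The \textit{Lefschetz defect} \(\delta_X(D)\) of a divisor \(D\subset X\) is the codimension in \(N_1(X)\) of the span of the curves contained in \(D\), and \(\delta_X\) is its largest value (see Definition \ref{df_defect}). In \cite{cas2012}, Casagrande shows that a smooth Fano variety with \(\delta_X\geq 4\) is a product \(S\times T\) with \(S\) a del Pezzo surface. Hence \(\delta_X\leq 8\) in every dimension. This theorem underlies the recent work on Fano fourfolds of large Picard number \cite{cas2024} and the study of the cases \(\delta_X=3\) \cite{crs} and \(\delta_X=2\) \cite{cas2026}. Verni \cite{verni} has shown that \(\delta_X\) is constant in smooth families of Fano varieties.

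The Fano varieties produced by the minimal model program, or by degeneration, are usually singular. The problem of finding splitting theorems beyond the smooth case is raised in \cite[Section 8]{cas2022} and again in \cite{verni}. The closest earlier result is due to Della Noce \cite{dn}. She assumes that \(X\) is Gorenstein, canonical and \(\Q\)-factorial, with only finitely many non-terminal points. She proves that \(\delta_X\leq 8\), and that if \(\delta_X\geq 4\) there is a finite morphism from \(X\) to a product with a surface factor.

Our main result covers all Gorenstein canonical Fano varieties, and it produces an isomorphism with a product.

\begin{thm}\label{thm_main}
Let \(X\) be a Fano variety with Gorenstein canonical singularities, and let \(D\) be a nonzero effective \(\Q\)-Cartier divisor with \(\delta_X(D)\geq 5\). Then
\[X\simeq S\times T,\]
where \(S\) is a del Pezzo surface with Du Val singularities, \(T\) is a Gorenstein canonical Fano variety, and \(\delta_X(D)+1\leq \rho_S\leq 9\). In particular, every Gorenstein canonical Fano variety satisfies \(\delta_X\leq 8\).
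\end{thm}

The splitting is new even for \(\Q\)-factorial Gorenstein terminal varieties. Already in that class it fails for \(\delta_X=4\), in contrast with the smooth case (Example \ref{ex_four}). No bound independent of the dimension holds for divisors which are not \(\Q\)-Cartier (Example \ref{ex_weil}). For smooth \(X\), our argument reproves Casagrande's theorem when \(\delta_X\geq 5\). It does not treat \(\delta_X=4\).

Smooth Fano threefolds have \(\rho_X\leq 10\) \cite{mm}. The same bound is known for Gorenstein terminal singularities \cite{nam,jr}, and for isolated \(\Q\)-factorial Gorenstein canonical singularities \cite{dn}. We can now allow curves of singularities.

\begin{cor}\label{cor_threefolds}
Let \(X\) be a \(\Q\)-factorial Gorenstein canonical Fano threefold. Then \(\rho_X\leq 10\), and if \(\rho_X\geq 7\) then \(X\simeq S\times \proj^1\).
\end{cor}

\begin{cor}\label{cor_fibrations}
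Let \(X\) be a Gorenstein canonical Fano variety, and let \(X\to Y\) be a surjective morphism to a normal projective variety. If \(Y\) is a surface, then \(\rho_Y\leq 9\), and \(X\) has a del Pezzo factor as soon as \(\rho_Y\geq 6\). If \(Y\) is a curve and \(F\) is any fiber, then \(\rho_X\leq \rho_F+8\).
\end{cor}

As in \cite{cas2012,dn}, we begin by running an MMP for \(-D\), which yields birational contractions with one-dimensional fibers. We also take from \cite{cas2012} the use of disjoint multisections of their exceptional loci. Under the hypotheses of those papers the contractions are divisorial. For general Gorenstein canonical singularities they can be small (Example \ref{ex_flip}). Our main new tool is Proposition \ref{prop_crossing}: when fibers of two such contractions cross, neither contraction needs a flip there. It is proved by comparing local class groups of terminalizations along the two fibers.

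\subsection{Outline of the article}
In Section \ref{sec_ruled} we study contractions with one-dimensional fibers. In Section \ref{sec_config} we run the MMP twice and obtain a configuration of four divisors. In Section \ref{sec_split} we use this configuration to construct the two projections and prove Theorem \ref{thm_main}. Section \ref{sec_appl} contains the corollaries and the examples.

\section{Lefschetz defect and ruled loci}\label{sec_ruled}

\subsection{Basic definitions and remarks}
We work over \(\C\). Divisors have rational coefficients, and in set-theoretic statements an effective divisor stands for its support. For \(X\) normal and projective, \(N^1(X)\) is the real vector space spanned by Cartier divisors modulo numerical equivalence, \(N_1(X)\) is its dual, and \(\rho_X\) is their dimension. For \(Z\subset X\) closed, \(N_1(Z)\) always denotes the subspace of \(N_1(X)\) spanned by the curves in \(Z\). We write \(a(v,X)\) for the discrepancy of a divisorial valuation \(v\).

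\begin{df}\label{df_defect}
For a nonzero effective divisor \(D\) on \(X\) we set
\[\delta_X(D):=\codim_{N_1(X)}N_1(D).\]
The \textbf{Lefschetz defect} \(\delta_X\) is the maximum of \(\delta_X(D)\) over those \(D\) which are \(\Q\)-Cartier.
\end{df}

If \(X\) is \(\Q\)-factorial, the maximum is attained by a prime divisor, so this agrees with \cite{cas2012,dn}.

We use the following facts about a variety \(X\) of Fano type, for instance a canonical variety with \(-K_X\) nef and big. The cone \(\NE(X)\) is rational polyhedral, and each of its faces can be contracted. A class, or an effective \(\Q\)-Cartier divisor, which is trivial on the face is a pullback \cite{km}. Targets of contractions and of birational contractions are again of Fano type \cite[Lemma 2.8]{ps}. The variety \(X\) is simply connected \cite{zhang}. It has only finitely many birational contractions, because a small \(\Q\)-factorialization is a Mori dream space \cite{bchm,hk}.

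\begin{remark}\label{rk_surfaces}
Let \(\Sigma\) be a \(\proj^1\)-bundle over a smooth projective curve. Its intersection form is nondegenerate of rank two, which gives the following.
\begin{enumerate}
\item If three nonzero effective divisors on \(\Sigma\) are pairwise disjoint, then all their components are numerically proportional.
\item Let \(M\) be an effective divisor which is positive on the fibers and trivial on each of its own components. Then these components and the relative canonical class are proportional to \(M\), and \(\NE(\Sigma)\) is generated by \(M\) and a fiber.
\end{enumerate}
\end{remark}

\begin{remark}\label{rk_model}
Let \(f\colon U\to Y\) be a projective birational morphism of normal quasi-projective varieties, with \(U\) canonical and \(-K_U\) \(f\)-ample. Let \(U^+\to Y\) be the relative canonical model \cite{bchm}. Let \(\Gamma\) be the normalized graph of \(U\dashrightarrow U^+\), with projections \(p\) and \(q\), and set
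\[E:=p^*K_U-q^*K_{U^+}.\]
Then \(-E\) is ample and exceptional over \(Y\). By the negativity lemma \cite[Lemma 3.39]{km},
\begin{equation}\label{eq_E}
E\geq 0,\qquad \Supp E=p^{-1}(\Exc f),\qquad a(v,U^+)=a(v,U)+v(E).
\end{equation}
Thus \(U^+\) is canonical and small over \(Y\). It coincides with \(Y\) exactly where \(K_Y\) is \(\Q\)-Cartier.
\end{remark}

\subsection{Contractions with one-dimensional fibers}
In the rest of this section, \(X\) is a projective Gorenstein canonical variety of dimension \(n\) with \(-K_X\) nef and big.

\begin{df}
A \textbf{ruled locus} in \(X\) is a nonempty closed subset \(A\), together with an open neighbourhood \(U\) and a morphism \(f\colon U\to Y\) as in Remark \ref{rk_model}, such that \(\Exc f=A\) and all fibers of \(f\) have dimension at most one. The one-dimensional fibers, with reduced structure, are the \textbf{fibers} of \(A\). We say that \(A\) has \textbf{class} \(e\in N_1(X)\) if all its fibers have class \(e\).
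\end{df}

\begin{ex}\label{ex_flip}
In \(\Z^3\) take \(v=(0,0,1)\), \(w=(1,0,-1)\) and \(z_\pm=(1,\pm1,0)\). The cones \(\langle v,z_+,z_-\rangle\) and \(\langle w,z_+,z_-\rangle\) define a Gorenstein toric threefold with a complete curve of \(A_1\) singularities. Since \(v+w=\frac12(z_++z_-)\), this curve has anticanonical degree one and is the exceptional locus of a small contraction.
\end{ex}

The degree bound below is due to Ishii \cite{ishii}. We include the short proof.

\begin{lem}\label{lem_ishii}
Let \(f\colon U\to Y\) be as in Remark \ref{rk_model}, with fibers of dimension at most one.
\begin{enumerate}
\item If \(C\) is a contracted curve and \(K_U\) is Cartier at some point of \(C\), then \(-K_U\cdot C\leq 1\).
\item Suppose that \(U\) is Gorenstein. Then, locally on \(Y\), there is a morphism \(t\colon U\to\proj^1\) with \(t^*\cO(1)\simeq\cO(-K_U)\) which is an isomorphism on every reduced one-dimensional fiber.
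\end{enumerate}
\end{lem}

\begin{proof}
We have \(R^1f_*\cO_U=R^1f_*\omega_U=0\), and \(R^2f_*\) vanishes on coherent sheaves. So \(H^1\) vanishes for every quotient of \(\cO_U\) or \(\omega_U\) supported on a fiber. Hence \(C\simeq\proj^1\), and the line bundle \(\omega_{U|C}/\text{torsion}\) has degree at least \(-1\). If \(rK_U\) is Cartier, the \(r\)-th power of this bundle maps nontrivially to \(\cO(rK_U)_{|C}\). This proves (1).

If \(U\) is Gorenstein and \(\ell\) is a reduced one-dimensional fiber, then \(0\leq\chi(\omega_{U|\ell})=1+K_U\cdot\ell\). So \(\ell\simeq\proj^1\) has degree one. By the exponential sequence, a line bundle on the analytic germ of \(U\) along \(\ell\) is determined by its degree. For \(x\in\ell\), a function restricting to a local coordinate of \(\ell\) at \(x\) therefore defines an anticanonical divisor on this germ which meets \(\ell\) only at \(x\). Thus \(-K_U\) is \(f\)-generated, and two sections generating it along \(\ell\) define \(t\).
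\end{proof}

Let \(A\) be a ruled locus. Locally on \(Y\), the map \((f,t)\colon A\to f(A)\times\proj^1\) is finite and bijective. So the preimage of an irreducible curve in \(f(A)\) is a surface whose normalization is a \(\proj^1\)-bundle. We call these the \textbf{ruled surfaces of \(A\)}, and we compute intersections on their normalizations. Every curve in \(A\) is a fiber or lies on one of them. Hence, if \(A\) has class \(e\) and a closed subset \(Z\) meets every fiber, then
\begin{equation}\label{eq_N1}
N_1(A)=N_1(Z\cap A)+\R e .
\end{equation}

\begin{lem}\label{lem_graph}
Let \(A\) be a ruled locus, and let \(Z\to U^+\) be a projective crepant birational morphism with \(Z\) normal. Let \(\Gamma\) be the normalized graph of \(U\dashrightarrow Z\), with projections \(p\colon\Gamma\to U\) and \(q\colon\Gamma\to Z\).
\begin{enumerate}
\item If \(z\in Z\) lies over \(y\in f(A)\), then \(q^{-1}(z)\) maps onto \(f^{-1}(y)\).
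\item \(Z\) is smooth at every point of codimension two lying over \(f(A)\).
\item \(p\) is crepant.
\end{enumerate}
\end{lem}

\begin{proof}
The divisor \(E=p^*K_U-q^*K_Z\) is the pullback of the one in Remark \ref{rk_model}, so \eqref{eq_E} holds with \(Z\) in place of \(U^+\). Every valuation centered over \(f(A)\) thus has positive discrepancy over \(Z\). This gives (2), and shows that \(E\) is \(q\)-exceptional. As \(E\) contains \(q^{-1}(z)\), Zariski's main theorem shows that \(q^{-1}(z)\) is not finite, and (1) follows.

For (3), let \(v\) be a prime divisor on \(\Gamma\). If it is not \(q\)-exceptional, then \(0\leq a(v,U)\leq a(v,Z)=0\). Otherwise its center \(\eta\in Z\) has codimension two and lies over \(f(A)\), so \(\cO_{Z,\eta}\) is regular. Let \(\mathfrak b\subset\cO_{Z,\eta}\) be the base ideal of the pencil \(t\). Near \(\eta\), the variety \(\Gamma\) is the normalized blow-up of \(\mathfrak b\). The pencil is anticanonical on both \(U\) and \(Z\), and has no base points on \(U\). Hence
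\[a(w,U)=a(w,Z)-w(\mathfrak b)\]
for every \(w\) centered at \(\eta\). Taking for \(w\) the blow-up of \(\eta\), we see that \(\mathfrak b\) has order one. So \(\mathfrak b=(x_1,x_2^k)\) in suitable parameters. Its blow-up has a single exceptional divisor \(v\), and \(a(v,Z)=k=v(\mathfrak b)\).
\end{proof}

Take \(Z=U^+\) and glue \(\Gamma\) to \(X\setminus A\). We obtain a projective crepant morphism
\[p\colon \hX\to X\]
and an effective \(\Q\)-Cartier divisor \(E\) with support \(p^{-1}(A)\), such that \(-E\) is \(p\)-ample. We call \((\hX,E)\) the \textbf{extraction} of \(A\). The morphism \(q\) makes \(E\) a ruled locus in \(\hX\), whose fibers map isomorphically onto fibers of \(A\).

\begin{remark}\label{rk_contracted}
If \(p\) contracts a curve \(C\), then the ruled surface of \(E\) over \(q(C)\) is a product \(\proj^1\times\widetilde C\). The morphism \(p\) restricts to the projection onto \(\proj^1\), which is a fiber of \(A\), and \(C\) is a fiber of this projection.
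\end{remark}

\begin{df}
A ruled locus \(A\) is a \textbf{ruled divisor} if \(K_Y\) is \(\Q\)-Cartier, or equivalently if \(\hX=X\). We then regard \(A\) as the effective \(\Q\)-Cartier divisor \(E=K_U-f^*K_Y\).
\end{df}

A ruled divisor may be reducible, and it has degree \(-1\) on its fibers. By Lemma \ref{lem_graph}(2), it is Cartier outside the preimage of a closed subset of \(Y\) of dimension at most \(n-3\).

\subsection{Ruled loci that cross}

\begin{prop}\label{prop_crossing}
Let \(A\) and \(A'\) be ruled loci in \(X\), with contractions \(f\colon U\to Y\) and \(f'\colon U'\to Y'\). Let \(\ell\) and \(\ell'\) be fibers of \(A\) and \(A'\) such that
\[\ell\cap\ell'\neq\emptyset,\qquad \ell\not\subset A',\qquad \ell'\not\subset A.\]
Then \(K_Y\) is \(\Q\)-Cartier at \(f(\ell)\), and \(K_{Y'}\) is \(\Q\)-Cartier at \(f'(\ell')\).
\end{prop}

\begin{proof}
Let \(\widetilde X\to X\) be a \(\Q\)-factorial terminalization \cite{bchm}. For a curve \(C\subset X\) with generic point \(\xi\), set
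\[\mathcal C(C):=\Cl\big(\widetilde X\times_X\Spec\cO_{X,\xi}\big)\otimes\Q .\]
This space has finite dimension, since \(\widetilde X\) is of Fano type. It can be computed from any terminalization of a neighbourhood of \(\xi\), since these agree in codimension one.

Let \(y=f(\ell)\), let \(Z\to U^+\) be a \(\Q\)-factorial terminalization, and set
\[\mathcal C_y:=\Cl\big(Z\times_Y\Spec\cO_{Y,y}\big)\otimes\Q .\]

\textit{Step 1: \(\mathcal C_y\) embeds in \(\mathcal C(\ell)\).} Let \(\Gamma\) be as in Lemma \ref{lem_graph}. By part (3) of that lemma, a terminalization of \(\Gamma\) is a terminalization of \(U\). So pullback of divisors gives a map \(\mathcal C_y\to\mathcal C(\ell)\). Let \(M\) be in its kernel. The pullback of \(M\) has degree zero on all curves lying over a general point of \(\ell\). By part (1), every curve in the fiber \(Z_y\) is dominated by one of these. Hence \(M\) is numerically trivial on \(Z_y\). Since \(Y\) and \(Z\) have rational singularities, a multiple of \(M\) is trivial over a neighbourhood of \(y\) \cite[12.1.4]{km92}. Thus \(M=0\) in \(\mathcal C_y\).

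\textit{Step 2: \(\mathcal C_y\) surjects onto \(\mathcal C(\ell')\).} The generic point \(\xi'\) of \(\ell'\) lies in \(U\setminus A\), and \(f(\xi')\) specializes to \(y\). Near \(\xi'\) the varieties \(U\), \(Y\) and \(U^+\) coincide, so \(Z\) is a terminalization of \(X\) there. Localization gives the required surjection. It kills \(K_Z\), because \(X\) is Gorenstein.

The two steps give \(\dim\mathcal C(\ell)\geq\dim\mathcal C_y\geq\dim\mathcal C(\ell')\). By symmetry, these are equalities. Hence \(K_Z=0\) in \(\mathcal C_y\), and \(K_Y\) is \(\Q\)-Cartier at \(y\). The same holds for \(Y'\).
\end{proof}

\subsection{The MMP for \texorpdfstring{\(-D\)}{-D}}
The next construction is that of \cite{cas2012,dn}, adapted to our setting.

\begin{prop}\label{prop_mmp}
Let \(D\) be a nonzero effective \(\Q\)-Cartier divisor such that \(-K_X-\varepsilon D\) is ample for some \(\varepsilon>0\). Let \(W\subset N_1(D)^\perp\) be a subspace of dimension \(m\geq1\). Then \(X\) contains pairwise disjoint ruled loci \(A_1,\dots,A_{m-1}\), of classes \(e_1,\dots,e_{m-1}\), such that \(D\cdot e_i>0\) and the \(e_i\) are linearly independent as functionals on \(W\). In particular, no fiber of \(A_i\) lies in \(D\).
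\end{prop}

\begin{proof}
Start from \((X_0,D_0)=(X,D)\). Given \((X_i,D_i)\), let \(t_i>0\) be the largest number such that \(-K_{X_i}-t_iD_i\) is nef. This divisor is trivial on an extremal ray \(R_i\) with \(D_i\cdot R_i>0\), and so \(K_{X_i}\cdot R_i<0\). Let \(f_i\colon X_i\to Y_i\) be the contraction of \(R_i\). If it is of fiber type, we stop.

Otherwise let \(X_{i+1}\) be the canonical model of \(X_i\) over \(Y_i\), and let \(D_{i+1}\) be the transform of \(D_i\). Every \(\Q\)-Cartier divisor on \(X_i\) is a multiple of \(K_{X_i}\) plus a pullback from \(Y_i\), so its transform is \(\Q\)-Cartier. As \(K_{X_i}+t_iD_i\) is a pullback, \(-K_{X_{i+1}}-t_iD_{i+1}\) is nef, and on the graph we have \(t_i(q^*D_{i+1}-p^*D_i)=E\). By \eqref{eq_E}, the support of \(D_{i+1}\) is the full preimage of \(f_i(D_i)\). Some discrepancy increases at each step, so no model is repeated and the process stops.

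Set \(B_0=\emptyset\), and let \(B_{i+1}\subset X_{i+1}\) be the preimage of \(f_i(B_i\cup\Exc f_i)\). By induction, \(B_i\subset D_i\), and \(X_i\setminus B_i\) is an open subset of \(X\). Moreover, on a common resolution, the pullback of \(K_X\) minus that of \(K_{X_i}\) is effective, with support the preimage of \(B_i\). Let \(C\not\subset D_i\) be a curve in \(X_i\), with transform \(C_0\subset X\). Then
\begin{equation}\label{eq_degree}
-K_{X_i}\cdot C\ \geq\ -K_X\cdot C_0\ \geq\ 1,
\end{equation}
and the first inequality is strict if \(C\) meets \(B_i\).

Set \(W_0=W\) and \(W_{i+1}=W_i\cap R_i^\perp\). The classes in \(W_{i+1}\) descend to \(Y_i\), so we may regard them as classes on \(X_{i+1}\). By induction, \(W_i\) is trivial on the curves in \(D_i\). At the last step \(D_i\) dominates \(Y_i\), so \(W_{i+1}=0\). Hence \(W_{i+1}\neq W_i\) for at least \(m-1\) birational steps.

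Consider such a step. No curve of \(R_i\) lies in \(D_i\). As \(D_i\) is \(\Q\)-Cartier and \(f_i\)-ample, the fibers of \(f_i\) have dimension at most one. By Lemma \ref{lem_ishii}(1) and \eqref{eq_degree}, all contracted curves have degree one and avoid \(B_i\). So \(\Exc f_i\) is a ruled locus in \(X\), disjoint from those of the earlier steps. Its fibers all have the same class in \(X\), because Cartier divisors on \(X\) have \(\Q\)-Cartier transforms. This class is positive on \(D\), nonzero on \(W_i\) and zero on \(W_{i+1}\), which gives the linear independence.
\end{proof}

\section{Divisors with large defect}\label{sec_config}

In this section and the next, \(X\) and \(D\) are as in Theorem \ref{thm_main}. We write
\[n=\dim X,\qquad \delta=\delta_X(D)\geq5,\qquad V=N_1(D).\]
Proposition \ref{prop_mmp} gives pairwise disjoint ruled loci \(A_1,\dots,A_{\delta-1}\). Their classes \(e_i\) are positive on \(D\) and linearly independent modulo \(V\).

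\subsection{The neighbours of a ruled locus}
Let \(A\) be one of the \(A_i\), with class \(e\) and extraction \(p\colon(\hX,E)\to X\). By \eqref{eq_N1} we have \(N_1(A)\subset V+\R e\). So Proposition \ref{prop_mmp} applies to \(\hX\), \(E\) and \(W=p^*(V+\R e)^\perp\). It gives pairwise disjoint ruled loci
\[\hG_1,\dots,\hG_{\delta-2}\subset\hX ,\]
whose fibers meet \(E\) and are not contained in \(E\). Let \(g_j\in N_1(X)\) be the pushforward of the class of \(\hG_j\). The classes \(e,g_1,\dots,g_{\delta-2}\) are linearly independent modulo \(V\).

\begin{lem}\label{lem_neighbours}
Each \(\hG_j\) is a ruled divisor. Moreover \(\hG_j=p^*G_j\) for an effective \(\Q\)-Cartier divisor \(G_j\) on \(X\), which contains no fiber of \(A\) and satisfies \(G_j\cdot e>0\).
\end{lem}

\begin{proof}
We claim that no curve \(C\subset\hG_j\) maps onto a fiber of \(A\). Such a curve lies in \(E\), so it is not a fiber of \(\hG_j\). Let \(\Sigma\) be the ruled surface of \(\hG_j\) containing it. As \(\Sigma\not\subset E\), the image \(p(\Sigma)\) is a surface, and \(N_1(p(\Sigma))=\R e+\R g_j\). The \(\Q\)-Cartier divisor \(D\) meets this surface, because \(D\cdot e>0\), so it contains a curve of it. This contradicts \(V\cap(\R e+\R g_j)=0\).

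In particular, \(\hG_j\) contains no fiber of \(E\). Every fiber of \(\hG_j\) meets a fiber of \(E\), so Proposition \ref{prop_crossing} shows that \(\hG_j\) is a ruled divisor. By the claim, its restriction to a surface \(\proj^1\times\widetilde C\) as in Remark \ref{rk_contracted} is a sum of fibers of the projection to \(\proj^1\). So \(\hG_j\) is trivial on the curves contracted by \(p\), and it descends to \(X\). Finally, \(G_j\) meets a fiber of \(A\) without containing it, whence \(G_j\cdot e>0\).
\end{proof}

We call the \(G_j\) the \textbf{neighbours} of \(A\). There are at least three of them, they are pairwise disjoint, and \(G_j\cdot g_j=-1\).

\begin{lem}\label{lem_lambda}
The space \(\Lambda:=N_1(A\cap G_j)\) does not depend on \(j\), and
\[N_1(A)=\Lambda\oplus\R e,\qquad N_1(G_j)=\Lambda\oplus\R g_j,\qquad \Lambda\subset V,\qquad D,\,G_j\in\Lambda^\perp .\]
\end{lem}

\begin{proof}
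On each ruled surface of \(A\), the components of the restrictions of the \(G_j\) are all proportional, by Remark \ref{rk_surfaces}(1). So \(\Lambda\) is independent of \(j\), and \(G_j\in\Lambda^\perp\) because the neighbours are disjoint. The two decompositions follow from \eqref{eq_N1}, applied to \(A\) and to \(\hG_j\).

If \(D\cap G_1=\emptyset\), then \(N_1(D\cap A)\subset N_1(A)\cap G_1^\perp=\Lambda\). Equality holds by \eqref{eq_N1}, so \(\Lambda\subset V\). If \(D\) meets \(G_1\), then \(D\cdot g_1>0\), since \(g_1\notin V\). So \eqref{eq_N1} gives \(N_1(G_1)\subset V+\R g_1\), and again
\[\Lambda\subset(V+\R g_1)\cap(V+\R e)=V .\]
It follows that \(N_1(D\cap A)\subset N_1(A)\cap V=\Lambda\). Hence \(D_{|\Sigma}\cdot G_{1|\Sigma}=0\) on each ruled surface \(\Sigma\) of \(A\). So \(D\) is trivial on the components of \(G_{1|\Sigma}\), and these span \(\Lambda\) as \(\Sigma\) varies.
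\end{proof}

\subsection{Twisted loci}
We say that \(A\) is \textbf{twisted} if \(E\cdot C\neq0\) for some curve \(C\subset E\cap\hG_j\). This does not depend on \(j\), by Remark \ref{rk_surfaces}(1) applied to the ruled surfaces of \(E\).

\begin{lem}\label{lem_twisted}
If \(A\) is not twisted, then \(A\) is a ruled divisor and \(A\in\Lambda^\perp\). If \(A\) is twisted and \(M\in\Lambda^\perp\) is an effective \(\Q\)-Cartier divisor with \(M\cdot g_j>0\), then
\[g_j\in\Lambda+N_1(M\cap G_j).\]
\end{lem}

\begin{proof}
Suppose that \(p\) contracts a curve. By Remark \ref{rk_contracted}, and since \(G_1\) meets every fiber of \(A\), it contracts one in \(E\cap\hG_1\). As \(-E\) is \(p\)-ample, \(A\) is then twisted. This gives the first assertion.

For the second, choose \(C\subset E\cap\hG_j\) with \(E\cdot C\neq0\). Let \(\Sigma\) be the ruled surface of \(\hG_j\) containing \(C\), and lift \(C\) to its normalization. If \(p(\Sigma)\subset M\), there is nothing to prove. Otherwise \(M_\Sigma=p^*M_{|\Sigma}\) is a nonzero effective divisor. It is orthogonal to every component of \(E_{|\Sigma}\), since these map into \(A\cap G_j\). So those components are proportional to \(C\), and \(C^2\neq0\). Hence \(C\) and \(M_\Sigma\) are independent, and the class of a fiber of \(\Sigma\) is a combination of them.
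\end{proof}

\begin{prop}\label{prop_untwisted}
At least one of the loci \(A_i\) is not twisted.
\end{prop}

\begin{proof}
Suppose that all are twisted. Write \(G_{ij}\), \(g_{ij}\) and \(\Lambda_i\) for the objects attached to \(A_i\). Recall that \(\Lambda_i\subset V\) and \(g_{ij}\notin V\).

\textit{Step 1: \(G_{ij}\cap D=\emptyset\).} Otherwise \(D\cdot g_{ij}>0\), and Lemma \ref{lem_twisted} with \(M=D\) gives \(g_{ij}\in V\). In particular, \(G_{ij}\in V^\perp\).

\textit{Step 2: \(G_{ij}\cap A_k=\emptyset\) for \(k\neq i\).} Suppose that they meet. Since \(A_k\) is disjoint from \(A_i\), it is a ruled locus in the extraction of \(A_i\). No fiber of \(A_k\) lies in \(G_{ij}\), by Step 1. So \(G_{ij}\cdot e_k>0\), and every fiber of \(A_k\) meets \(\hG_{ij}\). No fiber of \(\hG_{ij}\) lies in \(A_k\), because its image meets \(A_i\). By Proposition \ref{prop_crossing}, \(A_k\) is a ruled divisor. It lies in \(\Lambda_i^\perp\), it is positive on \(g_{ij}\), and
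\[N_1(A_k\cap G_{ij})\subset N_1(A_k)\cap D^\perp=\Lambda_k\subset V.\]
Lemma \ref{lem_twisted} with \(M=A_k\) again gives \(g_{ij}\in V\).

Steps 1 and 2 have two consequences. First, \(G_{kl}\cdot g_{ij}\geq0\) whenever \((k,l)\neq(i,j)\), with strict inequality if \(G_{kl}\) meets \(G_{ij}\). Indeed, the two divisors are disjoint if \(k=i\), and otherwise \(G_{kl}\) contains no curve meeting \(A_i\). Second, \(G_{kl}\in\Lambda_i^\perp\).

\textit{Step 3: each \(G_{ij}\) meets at most one of the others.} If \(G_{ij}\) meets \(G_{kl}\), then Lemma \ref{lem_twisted} with \(M=G_{kl}\) gives
\[g_{ij}\equiv\lambda\, g_{kl}\pmod V .\]
Intersecting with \(G_{kl}\) shows that \(\lambda<0\). If \(G_{ij}\) also met a third divisor \(G_{k'l'}\), then \(g_{kl}\) would be a positive multiple of \(g_{k'l'}\) modulo \(V\). This would give \(G_{k'l'}\cdot g_{kl}<0\), which is impossible.

By Step 3, at least half of the \((\delta-1)(\delta-2)\) divisors \(G_{ij}\) are pairwise disjoint. These are linearly independent in \(V^\perp\), since \(G_{ij}\cdot g_{ij}=-1\). Hence \((\delta-1)(\delta-2)\leq2\delta\), which is false for \(\delta\geq5\).
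\end{proof}

\section{The splitting}\label{sec_split}

Fix a locus \(A\) which is not twisted, and three of its neighbours \(G_1,G_2,G_3\). All four are ruled divisors on \(X\). We keep the notation \(e\), \(g_j\) and \(\Lambda\).

\subsection{The projection to the surface}

\begin{df}
A ruled divisor \(G\) of class \(g\) is \textbf{flat} if \(G\in\Lambda^\perp\) and there is an effective \(\Q\)-Cartier divisor \(M\in\Lambda^\perp\) with \(M\cdot g>0\) and \(N_1(M\cap G)=\Lambda\).
\end{df}

By Lemmas \ref{lem_lambda} and \ref{lem_twisted}, \(A\) is flat with \(M=G_1\), and \(G_j\) is flat with \(M=A\).

\begin{lem}\label{lem_flat}
Let \(G\) be a flat divisor of class \(g\). Then \(N_1(G)=\Lambda\oplus\R g\), and the following hold.
\begin{enumerate}
\item Every curve in \(G\) has class \(\lambda g+z\) with \(\lambda\geq0\) and \(z\in\Lambda\cap\NE(X)\). If \(z=0\), the curve is a fiber.
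\item If \(H\in\Lambda^\perp\), then \(H^2\cdot G\equiv0\).
\item If \(G'\) is an effective \(\Q\)-Cartier divisor with \(N_1(G'\cap G)\subset\Lambda\), then \(G'\in\Lambda^\perp\).
\end{enumerate}
\end{lem}

\begin{proof}
The decomposition is \eqref{eq_N1}. On each ruled surface \(\Sigma\) of \(G\), the divisor \(M_{|\Sigma}\) is as in Remark \ref{rk_surfaces}(2), which gives (1). In (2), \(H_{|G}\) is numerically a multiple of \(M_{|G}\), and \(H\) is numerically trivial on \(M\cap G\). In (3) we have \(G'_{|\Sigma}\cdot M_{|\Sigma}=0\). So \(G'\) is trivial on the components of \(M_{|\Sigma}\), and these span \(\Lambda\) as \(\Sigma\) varies.
\end{proof}

Let \(H\) be a combination with positive rational coefficients of flat divisors, which we call its \textbf{members}. We say that \(H\) is \textbf{admissible} if \(A,G_1,G_2,G_3\) are members and \(H\) is positive on the fibers of every member.

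\begin{lem}
The divisor \(2A+G_1+G_2+G_3\) is admissible.
\end{lem}

\begin{proof}
The locus where \(G_j\) is not Cartier is covered by a family of fibers of \(G_j\) of dimension at most \(n-3\). None of these lies in \(A\), so this locus meets \(A\) in dimension at most \(n-3\). It therefore misses a general fiber of \(A\), and the positive number \(G_j\cdot e\) is an integer. In the same way \(A\cdot g_j\geq1\). The claim follows from \(A\cdot e=G_j\cdot g_j=-1\).
\end{proof}

By Lemma \ref{lem_flat}(1), an admissible \(H\) is nef, and a curve on which \(H\) is trivial either misses \(H\) or has class in \(\Lambda\). So all members of \(H\) are trivial on the face \(H^\perp\cap\NE(X)\).

Fix an admissible \(H\) for which this face has the smallest dimension, and let
\[\pi\colon X\to S\]
be its contraction. Then \(H\) is the pullback of an effective ample divisor on \(S\), whose support contains a curve. So \(\dim S\geq2\). Since \(H^3\equiv0\) by Lemma \ref{lem_flat}(2), \(S\) is a surface. It is of Fano type, hence \(\Q\)-factorial.

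Each member \(G\) is the pullback of an effective divisor on \(S\). The components of that divisor are images of fibers of \(G\), so they are numerically proportional, and the divisor is negative on them. Hence \(G=\pi^{-1}(C)\) for a single curve \(C\) with \(C^2<0\). Note also that \(\Supp H\) is connected.

\begin{prop}\label{prop_rays}
Let \(R\) be an extremal ray of \(X\) with \(H\cdot R>0\). Then \(R\) is generated by the class of a flat divisor \(G_R\), and \(G_R\) is a positive multiple of \(\pi^*C_R\) for a curve \(C_R\subset S\) with \(C_R^2<0\).
\end{prop}

\begin{proof}
If a curve of \(R\) lies in a member \(G\) of \(H\), then \(R\) contains the class of \(G\), by Lemma \ref{lem_flat}(1) and extremality. We then take \(G_R=G\).

Assume now that no curve of \(R\) lies in \(H\). The contraction of \(R\) then has fibers of dimension at most one. Let \(B\) be the locus of \(R\). Each member of \(H\) is either disjoint from \(B\) or positive on \(R\). We claim that some member \(G\), of class \(g\), satisfies
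\begin{equation}\label{eq_member}
G\cdot R>0\qquad\text{and}\qquad N_1(G\cap B)\subset\Lambda .
\end{equation}

Suppose first that some member is disjoint from \(B\). By connectedness there are two members \(G\) and \(G'\) which meet, with \(G\cdot R>0\) and \(G'\cap B=\emptyset\). Their images in \(S\) are distinct curves which meet, so \(G'\cdot g>0\). Hence \(N_1(G\cap B)\subset N_1(G)\cap G'^\perp=\Lambda\).

Suppose next that all members are positive on \(R\), and take \(G=G_1\). A curve \(C\subset G_1\cap B\) lies on an irreducible surface \(\Sigma\) swept out by curves of \(R\), and \(\dim N_1(\Sigma)=2\). The divisor \(G_2\) contains a curve \(C'\subset\Sigma\). Both \(C\) and \(C'\) lie in the line \(N_1(\Sigma)\cap G_3^\perp\), so they are proportional. Hence \(G_1\cdot C=0\), and \(C\) has class in \(N_1(G_1)\cap G_1^\perp=\Lambda\). This proves \eqref{eq_member}.

By \eqref{eq_member}, \(B\) contains no fiber of \(G\). So \(B\neq X\), and \(B\) is a ruled locus. Each of its fibers meets \(G\) without lying in \(G\), so \(B\) is a ruled divisor \(G_R\) by Proposition \ref{prop_crossing}. We have \(G_R\in\Lambda^\perp\) by Lemma \ref{lem_flat}(3). As \(G_R\cdot g>0\), formula \eqref{eq_N1} gives \(N_1(G\cap G_R)=\Lambda\). Thus \(G_R\) is flat.

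Finally, \(H+\varepsilon G_R\) is admissible for small rational \(\varepsilon>0\). Its face is contained in that of \(H\), so the two faces are equal by the choice of \(H\). Thus \(G_R\) is a member of an admissible divisor defining \(\pi\), and it has the stated form.
\end{proof}

\subsection{The second projection}

\begin{prop}\label{prop_finite}
There is a contraction \(\varphi\colon X\to T\) such that \((\pi,\varphi)\colon X\to S\times T\) is finite and surjective. Its general fiber \(F\) is a del Pezzo surface with Du Val singularities, and
\[\delta+1\leq\rho_S\leq\rho_F\leq9 .\]
For every curve \(C\subset S\) with \(C^2<0\), the set \(\pi^{-1}(C)\) supports a flat divisor, whose fibers are exactly the curves in it contracted by \(\varphi\).
\end{prop}

\begin{proof}
The nef classes in \(-K_X+\pi^*N^1(S)\) form a nonempty rational polyhedron which contains no line. Let \(N\) be a vertex of it, and let \(\varphi\colon X\to T\) contract the face \(\tau=N^\perp\cap\NE(X)\). The class \(N\) agrees with \(-K_X\) on the curves contracted by \(\pi\). So \((\pi,\varphi)\) is finite, \(H\) is \(\varphi\)-ample, and Proposition \ref{prop_rays} applies to every ray \(R\) of \(\tau\).

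Since \(N\) is a vertex, \(\pi_*\tau\) spans \(N_1(S)\). Hence the curves \(C_R\), for \(R\subset\tau\), span \(N^1(S)\), and we can write
\[H\equiv\sum_{R\subset\tau}c_RG_R,\qquad c_R\in\Q .\]
Suppose that no \(G_R\) dominates \(T\). Then \(H\) is trivial on a general fiber, so \(\varphi\) is birational. The \(G_R\) are then \(\varphi\)-exceptional, and the negativity lemma gives \(\sum c_RG_R\leq0\). This is absurd, as \(H\) is effective and nonzero.

So a general fiber \(F\) meets some \(G_R\). It contains a fiber of \(G_R\) and is not contained in \(G_R\), whence \(\dim F\geq2\). Thus \(F\) is a surface, and \((\pi,\varphi)\) is surjective. By adjunction \(F\) is a del Pezzo surface with Du Val singularities, so \(\rho_F\leq9\). The morphism \(\psi:=\pi_{|F}\) is finite, so \(\rho_S\leq\rho_F\).

We have \(\NE(S)=\psi_*\NE(F)=\pi_*\tau\). So every negative curve on \(S\) is some \(C_R\) with \(R\subset\tau\). Let \(G\) be any flat divisor which is a pullback from \(S\). The class \(N\) is positive on the nonzero elements of \(\Lambda\cap\NE(X)\), since \(\pi\) contracts them. By Lemma \ref{lem_flat}(1), every curve in \(G\) contracted by \(\varphi\) is therefore a fiber. The components of \(G\cap F\) are such curves, so all the fibers of \(G\) are contracted.

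In particular, each ray \(R\subset\tau\) is generated by the class of \(\psi^*C_R\). Hence \(\dim\Ker\varphi_*\leq\rho_S\). Also, \(F\) contains a fiber of \(A\), so \(D\) meets \(F\). Therefore \(D\) dominates \(T\) and contains a curve of \(F\), which gives
\[V+\Ker\varphi_*=N_1(X),\qquad V\cap\Ker\varphi_*\neq0 .\]
We conclude that \(\dim\Ker\varphi_*\geq\delta+1\).
\end{proof}

\subsection{Proof of the main theorem}
It remains to show that \(\psi\colon F\to S\) has degree one.

\begin{lem}\label{lem_bijective}
Let \(C\subset S\) be a curve with \(C^2<0\). If \(\psi^{-1}(C)\) is irreducible, then \(\psi^{-1}(C)\to C\) is bijective.
\end{lem}

\begin{proof}
Let \(G=\pi^{-1}(C)\) with its reduced structure, and let \(f\) be its contraction. The map \(\varphi_{|G}\) factors through a finite morphism \(f(G)\to T\). The source has pure dimension \(n-2\), and the general fiber is one point. As \(T\) is normal, this morphism is an isomorphism. By Lemma \ref{lem_ishii}(2), \(G\to T\) is then a \(\proj^1\)-bundle.

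The rest of the argument follows \cite[\S2.2]{cas2026}. The map \(\pi_{|G}\) lifts to a morphism \(\gamma\colon G\to\proj^1\) to the normalization of \(C\). The ramification divisor of the finite morphism \((\gamma,\varphi)\colon G\to\proj^1\times T\) is Cartier, of class \(K_{G/T}-\gamma^*K_{\proj^1}\). By Remark \ref{rk_surfaces}(2), it is trivial on every curve contracted by \(\gamma\). So it is disjoint from a general fiber of \(\gamma\).

Such a fiber is therefore \'etale over \(T\), and it is connected, being a fiber of \(\pi\). Since \(T\) is simply connected, \((\gamma,\varphi)\) has degree one and \(G\simeq\proj^1\times T\). Finally, \(\proj^1\to C\) is injective, because all fibers of \(\pi\) are connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let \(d\) be the degree of \(\psi\), which is also the degree of \((\pi,\varphi)\).

\textit{Step 1: some negative curve on \(S\) has irreducible preimage in \(F\).} By contracting extremal rays we find a birational morphism \(S\to S'\) with \(\rho_{S'}=2\). It contracts \(\rho_S-2\geq4\) curves. The components of their preimages are contracted by the Stein factorization of \(F\to S'\), so there are at most \(\rho_F-2\leq7\) of them. Hence one of these preimages is irreducible.

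\textit{Step 2: the curves \(\ell_0=A\cap F\) and \(\ell_j=G_j\cap F\) are irreducible.} Let \(C\) be a negative curve with irreducible preimage, and let \(C'\) be a negative curve meeting \(C\) at a point \(c\). By Lemma \ref{lem_bijective}, \(\psi^{-1}(c)\) is a single point. By Proposition \ref{prop_finite}, \(\psi^{-1}(C')\) is a disjoint union of fibers of a flat divisor. Each of them maps onto \(C'\), so each contains that point. Hence \(\psi^{-1}(C')\) is irreducible.

The set \(\pi(H)\) supports an ample divisor and is a union of negative curves. So it is connected and meets the curve of Step 1. Thus all its components have irreducible preimage.

\textit{Step 3: \(d=1\).} By Lemma \ref{lem_bijective}, \(\psi\) has ramification index \(d\) along each of \(\ell_0,\dots,\ell_3\). Setting \(C_0=\psi(\ell_0)\), the Hurwitz formula reads
\[K_F+\ell_0=\psi^*(K_S+C_0)+(d-1)(\ell_1+\ell_2+\ell_3)+\Delta,\]
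with \(\Delta\) effective and not containing \(\ell_0\). We have \((K_F+\ell_0)\cdot\ell_0=-1+\ell_0^2<-1\). On the other hand, \(\psi^*(K_S+C_0)\cdot\ell_0=(K_S+C_0)\cdot C_0\geq-2\) by adjunction. Hence
\begin{equation}\label{eq_hurwitz}
(d-1)(\ell_1+\ell_2+\ell_3)\cdot\ell_0<1 .
\end{equation}

The different on \(\ell_0\) has degree \((K_F+\ell_0)\cdot\ell_0+2<1\), and each singular point of \(F\) on \(\ell_0\) contributes at least \(\frac12\) to it \cite[Chapter 3]{kollar}. So \(\ell_0\) contains at most one singular point of \(F\). The curves \(\ell_1,\ell_2,\ell_3\) are disjoint and all meet \(\ell_0\). One of them does so at a smooth point of \(F\), and then \(\ell_j\cdot\ell_0\geq1\). By \eqref{eq_hurwitz}, \(d=1\).

So \((\pi,\varphi)\) is finite and birational onto the normal variety \(S\times T\), and it is an isomorphism. Both factors are Gorenstein canonical Fano varieties because \(X\) is. The inequalities for \(\rho_S\) are those of Proposition \ref{prop_finite}.
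\end{proof}

\section{Applications and examples}\label{sec_appl}

\begin{proof}[Proof of Corollary \ref{cor_threefolds}]
Assume \(\rho_X\geq7\). By Theorem \ref{thm_main}, it is enough to find a prime divisor \(D\) with \(\dim N_1(D)\leq2\). Let \(X\to Y\) be an elementary contraction. If it is of fiber type, then \(Y\) is a surface, and we take a prime divisor in the preimage of an irreducible curve. If it is divisorial, we take the exceptional divisor.

If it is small, its exceptional locus is a ruled locus \(A\) with \(N_1(A)=\R e\). Apply Proposition \ref{prop_mmp} to the extraction \((\hX,E)\), with \(W=p^*(e^\perp)\). We get a ruled locus \(G\) whose fibers meet \(E\) without lying in \(E\). If \(G\) had dimension one, it would contain no fiber of \(E\), and Proposition \ref{prop_crossing} would make it a divisor. So \(G\) contains a ruled surface, and we take for \(D\) the image of this surface in \(X\).
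\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_fibrations}]
If \(Y\) is a surface, the pullback \(D\) of a general very ample curve has \(\delta_X(D)\geq\rho_Y-1\). If \(Y\) is a curve, then \(\delta_X(F)\geq\rho_X-\rho_F\). In both cases we apply Theorem \ref{thm_main}.
\end{proof}

Toric log del Pezzo surfaces have arbitrarily large Picard number, so Theorem \ref{thm_main} does not extend to all klt Fano varieties. The next two examples show that the hypotheses on \(D\) are also needed.

\begin{ex}\label{ex_four}
Let \(F=\{w^2=x^4+y^4+z^4\}\subset\proj(1,1,1,2)\), a smooth del Pezzo surface with \(\rho_F=8\). The involution \(\iota(x,y,z,w)=(-x,y,z,-w)\) has exactly four fixed points. By the Lefschetz fixed point formula, it has trace \(2\) on \(H^2(F,\Q)\), so \(\rho_{F/\iota}=5\). Let \(\iota\) act on \(\proj^1\times\proj^1\) by \((s,t)\mapsto(-s,-t)\), and set
\[X=(F\times\proj^1\times\proj^1)/\iota .\]
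This is a Fano fourfold with sixteen singular points, all of type \(\frac12(1,1,1,1)\). So it is \(\Q\)-factorial, Gorenstein and terminal. It maps onto \(F/\iota\), whence \(\delta_X\geq4\). It is not a nontrivial product, since its singular locus is finite and nonempty. By Theorem \ref{thm_main}, \(\delta_X=4\).
\end{ex}

\begin{ex}\label{ex_weil}
Let \(u_1,\dots,u_m\) be the standard basis of \(\Z^m\). Let \(P\subset\R\times\R^m\) be the convex hull of the points
\[(-1,0),\qquad (0,u_i)\ \ (1\leq i\leq m),\qquad \Big(1,-\sum_{j\in J}u_j\Big)\ \ (J\subset\{1,\dots,m\}).\]
Writing \(\mu(x)=\max(0,-x_1,\dots,-x_m)\), one checks that
\[P=\Big\{(h,x)\ \Big|\ \sum_i\max(x_i,0)+\max\big(h,\,2\mu(x)-h\big)\leq1\Big\}.\]
Indeed, the negative part of \(x\) is a nonnegative combination of the vectors \(-\sum_{j\in J}u_j\) of total weight \(\mu(x)\).

The function defining \(P\) is a maximum of integral linear forms. So \(P\) is reflexive, and its face fan defines a Gorenstein toric Fano variety \(X\) of dimension \(m+1\). Each \(x_i\) has constant sign on each cone, which gives a surjective morphism \(X\to(\proj^1)^m\). The prime divisor \(D\) of the vertex \((1,-1,\dots,-1)\) is sent to a point. Hence \(\delta_X(D)\geq m=\dim X-1\).
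\end{ex}

Example \ref{ex_four} suggests the following form for the case we have not treated.

\begin{question}
Let \(X\) be a Gorenstein canonical Fano variety with \(\delta_X=4\). Does \(X\) have a cover of degree at most two, \'etale in codimension one, with a del Pezzo surface as a factor?
\end{question}

\end{document}
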